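# Alexander modules of knotted manifolds and Hurwitz curves: a short proof by braided satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov described the Alexander modules of knotted $n$-manifolds in $S^{n+2}$, $n\ge2$, and of irreducible Hurwitz and pseudo-holomorphic curves in $\mathbb{CP}^2$. We give a short proof of both descriptions, including the geometric realization theorems that the original proof quotes. One construction serves for manifolds and for curves: take parallel copies of an unknotted manifold, or of a Fermat curve, and braid them along its handles.

## 1. Introduction

Let $\Lambda=\mathbb Z[t,t^{-1}]$. Let $G$ be a group such that $G/G'$ is infinite cyclic, generated by the class of $x\in G$. Its *Alexander module* is $A(G)=G'/G''$, with $t$ acting as conjugation by $x$.

A *knotted $n$-manifold* is a closed connected oriented smooth submanifold $V^n\subset S^{n+2}$. We put $A(V)=A(\pi_1(S^{n+2}\setminus V))$.

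Fix a point $o\in\mathbb{CP}^2$. A *Hurwitz curve of degree $N$* is the image $H\subset \mathbb{CP}^2\setminus\{o\}$ of a smooth map of a closed oriented surface with the following properties (see [GK, §1]).

- Away from a finite subset of $H$, the map is an embedding and meets the lines through $o$ transversally and positively.
- Near that subset, $H$ is a complex analytic curve with its complex orientation.
- The projection of $H$ from $o$ is finite of degree $N$.

A *pseudo-holomorphic curve* is a $J$-holomorphic curve for some $J$ compatible with the Fubini–Study form. For such a curve, "line" means $J$-line, and one uses Gromov's pencil of lines through a point $o\notin H$ [Gr]. A curve of either kind is *irreducible* if its parametrizing surface is connected. We then put $A(H)=A(\pi_1(\mathbb{CP}^2\setminus(H\cup L)))$, where $L$ is a line through $o$ transverse to $H$.

In all these cases, duality shows that the first homology of the complement is infinite cyclic. We take $x$ to be a positive meridian.

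**Theorem** (Kulikov [K3, Theorems 0.1 and 0.3]). *Let $M$ be a $\Lambda$-module.*

**(a)** *Let $n\geq2$. Then $M$ is the Alexander module of a knotted $n$-manifold if and only if $M$ is finitely generated and $t-1$ acts bijectively on it.*

**(b)** *$M$ is the Alexander module of an irreducible Hurwitz (respectively, pseudo-holomorphic) curve if and only if $M$ is finitely generated, $t-1$ acts bijectively, and $t^k=1$ on $M$ for some $k\ge1$. Moreover, $t^{\deg H}=1$ on $A(H)$ for every such curve $H$, in particular for every irreducible plane algebraic curve.*

### Previous proofs

Kulikov develops a structure theory of modules on which $t-1$ is invertible and derives a normal form for their presentation matrices. He converts these matrices into group presentations by Fox calculus. He then quotes two separate realization theorems.

- The first realizes the group by a knotted manifold [K1]; see also Yajima [Y] and Simon [Si].
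- The second realizes it by a Hurwitz curve [K2]. Its proof repeatedly applies a doubling formula for factorizations of the full twist, and then builds a curve from the resulting factorization.

Kawauchi [Ka] proves (a) for $n=2$ in a sharper form, which controls the genus of a ribbon surface. He uses Ext modules, an algorithm inverting the Fox derivative, and Yajima's construction.

For (b), I know of no proof that avoids [K2]. The closest work is by Suciu [Su]. He interprets doubling geometrically and uses twisted pencils of quartics to realize groups defined by at most three braids together with centrality of the product of the generators. He also notes that the degree produced by Kulikov's general algorithm grows exponentially with the lengths of the relators.

### What is new

The contribution is the proof, which is simpler in two ways.

1. A direct argument in $M\rtimes\mathbb Z$ (Lemma 2) replaces the structure theory, the presentation matrices and the Fox calculus.
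2. Both realization theorems are proved by a single application of van Kampen's theorem (Lemma 4). The relations are carried by braids placed on handles, where they can be chosen freely. No factorization of the full twist has to be found.

As a by-product, the degree of the curve is polynomial in the size of the group presentation. Section 6 gives a short proof of the remaining main theorems of [K3], on cyclic coverings. No result of [K1], [K2] or [K3] is used.

Several ingredients have precedents. Section 2 is classical (for Lemma 1, compare [L]). Lemma 2 is in the spirit of Simon's Wirtinger approximations [Si]. Encoding conjugation relations by half-twists goes back to Rudolph [R] and Kulikov [K2, §1]. For the standard torus in $S^4$, Lemma 4 is Nakamura's computation for torus-covering links [N]. Braiding parallel complex curves along an annulus appears in [Mo], [FS], [ADK] and [Su].

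## 2. The conditions are necessary

**Lemma 1.** *Let $G$ be finitely generated, with $G/G'$ infinite cyclic and generated by $x$. Then $A=A(G)$ is finitely generated and $t-1$ is bijective on it. If some central element of $G$ lies in $x^NG'$, then $t^N=1$ on $A$.*

*Proof.* The group $G$ is generated by $x$ and finitely many elements of $G'$. The conjugates of these elements by powers of $x$ generate a normal subgroup with cyclic quotient, so they generate $G'$. Hence $A$ is finitely generated.

The commutator subgroup of $G/G''=A\rtimes\langle x\rangle$ is both $A$ and $(t-1)A$. So $t-1$ is surjective, and a surjective endomorphism of a Noetherian module is bijective.

Finally, every element of $x^NG'$ acts on $A$ as $t^N$. ∎

A knotted manifold has compact exterior, so Lemma 1 gives necessity in (a).

For (b) we recall Zariski's argument. Let $H$ be irreducible of degree $N$, and put $X=\mathbb{CP}^2\setminus(H\cup L)$. The pencil defines a submersion $X\to\mathbb C$. Outside finitely many special values it is a bundle whose fibre is a plane with $N$ punctures. Loops in $X$ can be pushed off the special fibres. A small loop around a special value lifts to the boundary of a disc in $X$ transverse to the special fibre. Hence the fundamental group of any general fibre surjects onto $\pi_1X$. In particular, $\pi_1X$ is finitely generated.

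Choose a tubular neighbourhood $U$ of $L$ that meets $H$ in $N$ normal discs. Then
$$U\setminus(H\cup L)\cong (L\setminus H)\times(\text{punctured disc}).$$
This set contains a general fibre, so its fundamental group surjects onto $\pi_1X$. Therefore the meridian $c$ of $L$ is central in $\pi_1X$. The fibre shows that $c^{-1}$ is homologous to the sum of $N$ meridians of $H$. Lemma 1 now gives necessity in (b), together with $t^N=1$.

The next three sections prove sufficiency.

## 3. From modules to groups

A *$C$-presentation* is a finite presentation with generators $a_1,\dots,a_r$ and relations of the form $a_j=ha_ih^{-1}$, where $h$ is a possibly empty word. It is *irreducible* if all the $a_i$ are conjugate in the group. In that case the abelianization is $\mathbb Z$, generated by $x=a_1$. It is *Hurwitz* if $a_1\cdots a_r$ is central.

**Lemma 2.** *Let $M$ be finitely generated, with $t-1$ bijective. Then $M\cong A(G)$ for a group $G$ with an irreducible $C$-presentation. If $t^k=1$ on $M$, the presentation can be chosen Hurwitz.*

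*Proof.* Let $\Gamma=M\rtimes\mathbb Z$, with product $(v,i)(v',j)=(v+t^iv',i+j)$. Choose generators $v_1=0,v_2,\dots,v_r$ of $M$. The elements $a_i=(v_i,1)$ generate $\Gamma$. They are all conjugate to $a_1$, because $1-t$ is surjective and
$$(v,0)\,a_1\,(v,0)^{-1}=((1-t)v,\,1).$$
Choose words $h_i$ with $a_i=h_ia_1h_i^{-1}$ in $\Gamma$. Let $G_0$ be the group presented by these generators and relations. If $t^k=1$, also include the relations $a_i=a_1^ka_ia_1^{-k}$, which then hold in $\Gamma$.

This is an irreducible $C$-presentation. The surjection $G_0\to\Gamma$ induces a surjection of modules $A(G_0)\to M$. Call its kernel $K$. By Lemma 1, $K$ is finitely generated. Also $K=(1-t)K$, since $1-t$ is bijective on both $A(G_0)$ and $M$.

Choose words $q_1,\dots,q_p\in G_0'$ representing generators of $K$. Obtain $G$ from $G_0$ by adding the relations $a_1=q_ja_1q_j^{-1}$. The new relators $q_ja_1q_j^{-1}a_1^{-1}$ lie in $G_0'$ and have classes $(1-t)[q_j]$ in $A(G_0)$. Hence
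$$A(G)=A(G_0)/(1-t)K=A(G_0)/K\cong M.$$

If $t^k=1$, then $a_1^k$ is central in $G$, so its conjugates $a_i^k$ all equal it. Replace each generator by $k$ consecutive copies, with relations identifying the copies. The product of the generators is now the central element $a_1^{kr}$. ∎

## 4. From groups to braids

The braid group $\mathrm{Br}_m$ acts on the free group $F=\langle x_1,\dots,x_m\rangle$ by Artin's formulas
$$\sigma_i(x_i)=x_ix_{i+1}x_i^{-1},\qquad \sigma_i(x_{i+1})=x_i,\qquad \sigma_i(x_j)=x_j\quad(j\ne i,i+1).$$
Put $\mu=x_1\cdots x_m$. To *impose* a braid $\beta$ is to add the relations $\beta(y)=y$ for all $y\in F$. It suffices to do so for $y$ in any one basis. Write $G(\beta_1,\dots,\beta_g)$ for the quotient of $F$ obtained by imposing $\beta_1,\dots,\beta_g$. It depends only on the subgroup these braids generate.

**Lemma 3.** *Every group with a $C$-presentation is isomorphic to some $G(\beta_1,\dots,\beta_g)$, with each $x_j$ corresponding to a conjugate of a given generator. If the presentation is Hurwitz, we can arrange that $\mu$ is central in this group.*

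*Proof.* **Step 1.** Each relation
$$x_i=x_j\quad(i<j),\qquad\qquad x_ix_jx_i^{-1}=x_l\quad(i<j<l)\tag{1}$$
is equivalent to imposing one braid.

Consider the bases $(y_1,\dots,y_m)=(b(x_1),\dots,b(x_m))$ with $b\in \mathrm{Br}_m$. Imposing $b\sigma_ib^{-1}$ is equivalent to the relation $y_i=y_{i+1}$. Replacing $b$ by $b\sigma_p^{\pm1}$ changes two adjacent entries by one of the moves
$$(y,y')\mapsto(yy'y^{-1},\,y),\qquad\qquad (y,y')\mapsto(y',\,y'^{-1}yy').$$
The second move slides $y'$ to the left without changing it. By sliding $y_j$ to position $i+1$, we can therefore obtain any relation $y_i=y_j$ with $i<j$.

This covers the first relation in (1). For the second, slide $x_j$ to position $i+1$ and apply the first move to $(x_i,x_j)$. The resulting basis has $y_i=x_ix_jx_i^{-1}$ and $y_l=x_l$.

**Step 2.** Every $C$-presentation can be rewritten using only relations (1).

Let $S$ be the set of final segments of the conjugating words, including the words themselves and the empty word. For $h\in S$ and $1\le i\le r$, take a generator $a_{h,i}$ standing for $ha_ih^{-1}$. Thus $a_{\varnothing,i}=a_i$, and the other generators are defined one letter at a time by
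$$a_{a_l^{\pm1}h,\;i}=a_l^{\pm1}\,a_{h,i}\,a_l^{\mp1}.$$
The original relations become $a_j=a_{h,i}$. Every relation can now be written as $a=a'$ or $aa'a^{-1}=a''$, where $a,a',a''$ are generators.

List the generators in blocks $(a_{h,1},\dots,a_{h,r})$, and write the whole list three times. Call the entries $x_1,\dots,x_m$, and add relations identifying the three copies. In each of the previous relations, take $a$ from the first copy, $a'$ from the second and $a''$ from the third. All relations now have the form (1).

The product of the block indexed by $h$ is $h(a_1\cdots a_r)h^{-1}$. So if $a_1\cdots a_r$ is central, then $\mu$ is a power of it. ∎

## 5. From braids to submanifolds

Fix $G=G(\beta_1,\dots,\beta_g)$, with $\beta_s\in\mathrm{Br}_m$.

### 5.1. Satellites

Let $D=\{u\in\mathbb C:|u|\le\varepsilon\}$, and let $P$ be a set of $m$ interior points. Identify $F$ with $\pi_1(D\setminus P,\varepsilon)$ in the standard way, so that the $x_j$ are meridians and $\mu=[\partial D]$. Represent each $\beta_s$ by a smooth geometric braid in $[0,1]\times\operatorname{int}D$ that coincides with $[0,1]\times P$ near the ends.

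Let $\Sigma$ be a connected oriented $n$-manifold with $g$ *necks*. By this we mean disjoint copies of $S^{n-1}\times[0,1]$ whose union has connected complement. Define the *satellite* $V\subset\Sigma\times D$ by
$$V=S^{n-1}\times\beta_s\ \text{ over the $s$-th neck},\qquad V=\Sigma\times P\ \text{ elsewhere}.$$
It is a smooth submanifold, and $V\to\Sigma$ is an $m$-sheeted covering. In particular $V$ is oriented.

Choose a base point in $\Sigma$ off the necks. Each $\gamma\in\pi_1\Sigma$ has a monodromy braid $\beta_\gamma$, a product of one factor $\beta_s^{\pm1}$ for each passage through a neck. For each neck there is a loop passing once through it and avoiding the others. Hence the $\beta_\gamma$ form the subgroup generated by $\beta_1,\dots,\beta_g$.

The components of $V$ correspond to the orbits of this subgroup on $P$. These orbits also index a basis of $G/G'$. So **$V$ is connected if $G/G'\cong\mathbb Z$.**

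**Lemma 4.** *Let $\Sigma\times D$ be smoothly embedded, as a closed subset, in an $(n+2)$-manifold $Z$, and identify $\Sigma$ with $\Sigma\times\{0\}$. Suppose that $Z\setminus\Sigma$ is connected and that its fundamental group is infinite cyclic, generated by $\mu$. Define $\lambda(\gamma)\in\mathbb Z$ by $[\gamma\times\{\varepsilon\}]=\mu^{\lambda(\gamma)}$ in that group. Then*
$$\pi_1(Z\setminus V)=\big\langle\, x_1,\dots,x_m\ \big|\ \beta_\gamma(x_j)=\mu^{\lambda(\gamma)}x_j\,\mu^{-\lambda(\gamma)}\ \text{ for all }\gamma,\ j\,\big\rangle ,$$
*and the $x_j$ are meridians of $V$.*

*Proof.* The space $T=(\Sigma\times D)\setminus V$ is a bundle over $\Sigma$ with fibre $D\setminus P$ and section $\Sigma\times\{\varepsilon\}$. So $\pi_1T=F\rtimes\pi_1\Sigma$, with $\gamma x_j\gamma^{-1}=\beta_\gamma(x_j)$.

The space $Y=Z\setminus(\Sigma\times\operatorname{int}D)$ is a deformation retract of $Z\setminus\Sigma$. We have $Z\setminus V=T\cup Y$ and $T\cap Y=\Sigma\times\partial D$. The map
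$$\pi_1(T\cap Y)=\pi_1\Sigma\times\langle\mu\rangle\longrightarrow\pi_1Y$$
is surjective, and its kernel consists of the elements $\gamma\mu^{-\lambda(\gamma)}$. By van Kampen's theorem, attaching $Y$ to $T$ adds exactly the relations $\gamma=\mu^{\lambda(\gamma)}$. Eliminating the generators $\gamma$ gives the stated presentation. ∎

To check the hypothesis we use another instance of van Kampen's theorem.

> $(*)$ Suppose a manifold contains a connected two-sided hypersurface, closed as a subset, whose complement is simply connected. Then intersection number with the hypersurface is an isomorphism from the fundamental group of the manifold to $\mathbb Z$.

### 5.2. Knotted manifolds

Let $n\ge2$. Let $W\subset\mathbb R^{n+1}$ be a smooth $(n+1)$-ball with $g$ one-handles attached, and put $\Sigma=\partial W$. The handles give $g$ necks. Their complement is $S^n$ minus $2g$ discs, which is connected because $n\geq 2$.

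Let $Z=S^{n+2}=(\mathbb R^{n+1}\times\mathbb R)\cup\{\infty\}$. For small $\varepsilon$, embed $\Sigma\times D$ by
$$(p,u)\mapsto\big(p+(\operatorname{Im}u)\,\nu(p),\ \operatorname{Re}u\big),$$
where $\nu$ is the unit normal of $\Sigma$ in $\mathbb R^{n+1}$.

The two closed hemispheres of $Z$ remain contractible when $W$ is removed from their common boundary $S^{n+1}$. They then meet in the connected set $S^{n+1}\setminus W$. So $Z\setminus W$ is simply connected. Applying $(*)$ to $W\setminus\Sigma$ in $Z\setminus\Sigma$ shows that $\pi_1(Z\setminus\Sigma)$ is infinite cyclic, generated by $\mu$.

The section $\Sigma\times\{\varepsilon\}$ lies in a hyperplane disjoint from $\Sigma$, so $\lambda=0$. Lemma 4 gives
$$\pi_1(S^{n+2}\setminus V)\cong G.$$

**Sufficiency in (a).** Given $M$, take $G$ from Lemma 2 and write it as in Lemma 3. The satellite $V$ is closed and connected. Orient it so that the $x_j$ are positive meridians. Then $A(V)\cong A(G)\cong M$. ∎

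### 5.3. Curves

Now suppose that $\mu$ is central in $G$. Choose $d\geq3$ with $(d-1)(d-2)/2\ge g$. Put $f(z,w)=z^d+w^d$ and
$$C=\{f=1\}\subset\mathbb C^2,\qquad Q=\{(\zeta,0):\zeta^d=1\},\qquad \Sigma=C\setminus Q,\qquad Z=\mathbb C^2\setminus Q.$$
The punctured Fermat curve $\Sigma$ has genus $(d-1)(d-2)/2$, so it has $g$ necks. For $\varepsilon<\pi/d$, the map
$$\Sigma\times D\to Z,\qquad ((z,w),u)\mapsto(z,e^uw)$$
is an embedding, because $u\mapsto e^{du}$ embeds $D$ in $\mathbb C$. Its image is the closed subset
$$\{(z,w)\in Z:\ w^d=e^{du}(1-z^d)\text{ for some }u\in D\}.$$
Let $V$ be the satellite and let $H$ be its closure in $\mathbb{CP}^2$. Let $L$ be the line at infinity. Then $H\cap\mathbb C^2=V\cup Q$, so $\mathbb{CP}^2\setminus(H\cup L)=Z\setminus V$.

**The group.** In $Z\setminus\Sigma=\mathbb C^2\setminus C$, consider the connected hypersurface $f^{-1}((1,\infty))\cong C\times(1,\infty)$. Its complement $\{f\notin[1,\infty)\}$ is star-shaped about the origin, because $f$ is homogeneous. By $(*)$, the winding number of $f-1$ identifies $\pi_1(Z\setminus\Sigma)$ with $\mathbb Z$.

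In the coordinates of $\Sigma\times D$ we have
$$f-1=(e^{du}-1)\,w^d .$$
So $\mu$ is a generator, and $\lambda(\gamma)$ is $d$ times the winding number of $w$ along $\gamma$.

A small loop around a point of $Q$ has $\lambda=d$ and trivial monodromy. Its relations in Lemma 4 say that $\mu^d$ is central. Every $\lambda(\gamma)$ is a multiple of $d$, so the remaining relations reduce to $\beta_\gamma(x_j)=x_j$. Since $\mu^d$ is already central in $G$, we obtain
$$\pi_1(\mathbb{CP}^2\setminus(H\cup L))\cong G.$$

**$H$ is a Hurwitz curve.** Let $o$ be the point at infinity of the $w$-axis, so that the projection is $(z,w)\mapsto z$. Outside the compact set $(\text{necks})\times D\subset Z$, the set $H$ coincides with the union of the projective closures of the smooth algebraic curves
$$z^d+e^{-du}w^d=1,\qquad u\in P.$$
So $H$ is algebraic near $Q$ and near $L$. It misses $o$ and meets $L$ transversally in $md$ distinct points. It is parametrized by the closed surface obtained by filling in the punctures of $V$.

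On $V$ the projection is the composite of the orientation-preserving unbranched coverings
$$V\longrightarrow\Sigma\longrightarrow\mathbb C\setminus\{z^d=1\}.$$
Thus $H$ is a Hurwitz curve of degree $md$. It is irreducible if $V$ is connected.

**$H$ can be taken pseudo-holomorphic.** Shrink $P$ and the geometric braids by $u\mapsto\delta u$, where $0<\delta\le1$. This affects none of the arguments above. As $\delta\to0$, the tangent planes of $V$ over the compact necks converge uniformly to those of the complex curve $\Sigma$. So for small $\delta$ the Fubini–Study form $\omega$ is positive on them.

Over the necks, choose $\omega$-compatible complex structures on $TV$ and on its $\omega$-orthogonal complement. Take the standard ones near the ends of the necks, where $V$ is complex. The space of compatible complex structures on a symplectic vector space is contractible. Hence these choices are possible, and their sum extends to a compatible $J$ on $\mathbb{CP}^2$ that is standard along the rest of $H$ and near $L$. Then $H$ is $J$-holomorphic, and $L$ is a $J$-line through $o$ transverse to $H$.

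**Sufficiency in (b).** Given $M$ with $t^k=1$, Lemmas 2 and 3 provide $G$ with $A(G)\cong M$ and $\mu$ central. The curve $H$ is irreducible, Hurwitz and pseudo-holomorphic, and the $x_j$ are positive meridians. So $A(H)\cong M$. This completes the proof of the Theorem. ∎

**Remark.** Lemma 3 and the constructions above apply to every $C$-presentation, irreducible or not (Hurwitz, in the case of curves). Suppose it has $r$ generators and $s$ relations, with conjugating words of total length $\ell$. The proof of Lemma 3 gives $m\le3r(\ell+1)$ and $g\le m+s$. Taking $d=\lceil\sqrt{2g}\,\rceil+2$ yields the polynomial bound
$$\deg H\le m\big(\sqrt{2(m+s)}+3\big).$$
Our curve has $d$ singular points, each consisting of $m$ mutually tangent smooth branches, whereas the curves of [K2] have ordinary multiple points. The Theorem places no condition on the singularities.

## 6. Cyclic coverings

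For completeness we also prove [K3, Theorems 0.2 and 0.5]. For an Alexander module $A$, put $A_k=A/(t^k-1)A$.

**Proposition.** *(i) Let $V$ be a knotted $n$-manifold, $n\geq1$. The $k$-fold cyclic covering of $S^{n+2}$ branched along $V$ has first homology $A(V)_k$, as a $\Lambda$-module.*

*(ii) Let $H$ be an irreducible curve as in the Theorem. Let $\overline X$ be a resolution of the normalized $k$-fold cyclic covering of $\mathbb{CP}^2$, branched along $H$ and possibly $L$. Let $E\subset\overline X$ be the preimage of the singular points of that covering. Then*
$$H_1(\overline X\setminus E;\mathbb Z)\cong A(H)_k,\qquad H_1(\overline X;\mathbb Q)\cong A(H)_k\otimes\mathbb Q.$$

*Proof.* Let $G$ be the group of the complement and let $x$ be a meridian. The unbranched $k$-fold covering has group $G'\rtimes\langle x^k\rangle$. Its first homology is therefore $A_k\oplus\mathbb Z[x^k]$. The deck transformation acts by $t$ on the first summand and trivially on the second. Since $t-1$ is surjective, and hence bijective, on $A_k$, the invariant classes are exactly the multiples of $[x^k]$.

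Passing to the branched covering, with its singular points removed, kills exactly the meridians of the added components. Over $V$ or $H$ there is one component, with meridian $x^k$. A meridian of a component over $L$ is a power of the central element $c$ of Section 2. It is therefore invariant, and so is a multiple of $[x^k]$. This proves both integral statements.

Finally, duality gives an exact sequence
$$H_2(\overline X)\to H^2(E)\to H_1(\overline X\setminus E)\to H_1(\overline X)\to0 .$$
The intersection matrix of the exceptional curves of a resolution of a normal surface singularity is negative definite [Mu]. So the first map is rationally surjective, which proves the last statement. ∎
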